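\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\OK}{O_k}
\newcommand{\OKh}{\widehat O_k}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Lh}{\widehat\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
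\numberwithin{equation}{section}

\title{On the descent of occult period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kudla and Rapoport proved that the occult period maps for cubic surfaces, cubic threefolds, and curves of genus three and four are defined over the Eisenstein field, resp.\ the Gaussian field. We give a simpler proof, the same in all four cases. It uses no global Torelli theorem, no computation of a monodromy group, and no theorem of the fixed part. Their place is taken by the Schwarz lemma and the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Allcock, Carlson, Toledo \cite{ACT1,ACT2}, Looijenga, Swierstra \cite{LS}, and Kondo \cite{K1,K2} have studied certain varieties through the periods of a cyclic cover branched along them. Kudla and Rapoport \cite{KR} recast these \emph{occult period maps} as morphisms
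\[
\varphi:\CC_\C\longrightarrow \M_\C ,
\]
where $\CC$ is the moduli stack of the varieties in question and $\M$ is a moduli stack of \emph{abelian varieties of Picard type}. There are four cases: (1) cubic surfaces, (2) cubic threefolds, (3) curves of genus three, (4) curves of genus four. Both stacks are defined over $k$, where $k=\Q(i)$ in case (3) and $k=\Q(\sqrt{-3})$ otherwise. The main result of \cite{KR} is the following.

\begin{theo}\label{main}
In all four cases $\varphi$ is defined over $k$. That is, there is a morphism of $k$-stacks $\CC\to\M$ whose base change to $\C$ is isomorphic to $\varphi$.
\end{theo}

How does one find the field of definition of a transcendental map? The method of \cite[\S 9]{KR}, which goes back to Deligne \cite{De1} and which we also follow, is to compare the family $A$ of abelian varieties given by $\varphi$ with its conjugates $A^\tau$, $\tau\in\Aut(\C/k)$. By \'etale cohomology, $A$ and $A^\tau$ have isomorphic Tate modules. The problem is to deduce that they are isomorphic, and in \cite{KR} this takes three steps. First, the monodromy group is shown to be a full arithmetic group, using the global Torelli theorem and the description of the image of $\varphi$. Second, its invariant subspaces are determined modulo every prime, in order to compare the homology lattices of $A$ and $A^\tau$; the ramified prime needs an argument of its own. Third, the resulting isomorphism of lattices is shown to respect Hodge structures, by Deligne's results \cite[4.4.11, 4.4.12]{De2}, which rest on the theorem of the fixed part.

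The simplification comes from taking the last step first. In signature $(n-1,1)$, \emph{every} flat map between the homologies of two families preserves the Hodge line, as soon as the line of the first family moves. This is an exercise in one complex variable (Lemma \ref{lines}). Since the line sweeps out an open set, flat endomorphisms are scalars, and nothing more about monodromy is needed. If one then uses the Tate modules at all primes at once, the flat maps between the two lattices form an invertible $\OK$-module, and a generator is the desired isomorphism. Thus the first two steps disappear, and with them all distinctions between primes and between the four cases.

Other approaches aim at more and use more. Achter extends occult period maps over rings of integers, by means of Prym varieties for cubic surfaces \cite{Ach1}, resp.\ by means of arithmetic moduli of K3 surfaces and integral canonical models of Shimura varieties \cite{Ach2}. A general descent theorem for period maps, based on absolute Hodge cycles, is in Yang \cite{Ya}.

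Section \ref{picard} fixes notation. In section \ref{four} we recall the construction of $\varphi$ and check the two properties of it that we need. Section \ref{descent} contains the proof. Curves of genus four whose quadric is a cone are set aside until section \ref{cone}, and section \ref{remarks} comments on the argument and its antecedents.

\section{Abelian varieties of Picard type}\label{picard}

Let $k=\Q(\zeta_d)\subset\C$ with $d=3$, resp.\ $d=4$. Let $\Delta$ be its discriminant and $\OK$ its ring of integers, a principal ideal domain. Put $\OKh=\OK\otimes\Zh$, and $\varpi=\sqrt{-3}$, resp.\ $\varpi=1+i$.

Fix $n\ge2$ and $\delta\ge1$. We write $\M$ for the Deligne--Mumford stack over $k$ of triples $(A,\iota,\lambda)$, usually abbreviated to $A$. Here $A$ is an abelian scheme of dimension $n$, and $\iota$ is an action of $\OK$ with signature $(n-1,1)$ on $\Lie A$. The polarization $\lambda$ has degree $\delta$, its kernel is killed by $\varpi$, and its Rosati involution induces complex conjugation on $\OK$. The Tate module $\Lh_A=\varprojlim_N A[N]$ is a lisse sheaf of free $\OKh$-modules of rank $n$.

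Over a complex base, $\Lh_A=\Lambda_A\otimes\Zh$, where $\Lambda_A$ is the local system of the lattices $H_1(A_s,\Z)$. Put $W_A=\Lambda_A\otimes_{\OK}\C=\Lambda_A\otimes_\Z\R$. The Riemann form is $\operatorname{tr}(h_A/\sqrt\Delta)$ for a flat hermitian form $h_A$ of signature $(n-1,1)$. The complex structure of $\Lie A_s=W_{A,s}$ is $-i$ on a negative line $\ell_{A,s}$ and $+i$ on its orthogonal complement. This \emph{Hodge line} varies holomorphically with $s$. Conversely, the data $(\Lambda,h,\ell)$ determine the triple, and isomorphisms of triples over $\C$ are the $\OK$-linear isometries of lattices which match the Hodge lines.

By a \emph{frame} we mean a flat local trivialization $W_A\simeq\C^{n-1}\oplus\C$ in which $h_A$ is $\operatorname{diag}(1,\dots,1,-1)$. In a frame, $\ell_A=\C\cdot(z,1)$ for a holomorphic map $z$ to the unit ball of $\C^{n-1}$. The frame can be chosen so that $z$ vanishes at a given point. For the universal family, $z$ is a system of local coordinates on $\M_\C$.

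Finally, put $\nu=3$, resp.\ $\nu=2+2i$. Then
\begin{equation}\label{units}
\OK^\times\overset{\sim}{\longrightarrow}(\OK/\nu)^\times ,
\end{equation}
since both groups have order $6$, resp.\ $4$, and $|\nu|>2$ gives injectivity. Let $G=\GL_n(\OK/\nu)$, and let $\M'\to\M$ be the $G$-torsor of bases of $\Lh_A/\nu\Lh_A$. The objects of $\M'$ have no non-trivial automorphisms, by the usual proof of Serre's lemma. Indeed, an automorphism has finite order, and for each eigenvalue $\zeta$ the algebraic integer $(\zeta-1)/\nu$ has all conjugates of absolute value $<1$, hence is zero. So $\M'$ is a separated $k$-scheme, finite over the coarse moduli scheme $|\M|$, and $\M=[G\backslash\M']$.

\section{The four period maps}\label{four}

Let $\CC$ be the moduli stack over $k$ of the smooth varieties $Y$ in one row of the table below. In case (4) we assume for now that the quadric $Q=0$ is smooth. Each $\CC$ is a smooth, geometrically connected Deligne--Mumford stack of dimension $n-1$. Replacing the equation $F=0$ by $y^d=F$ gives a smooth variety $V$, of dimension $m$ say, with an action of $\mu_d$ whose fixed locus is $Y$.
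\[
\begin{array}{c|l|l|c|c|c}
 & Y & V & d=\deg F & n & \delta\\ \hline
(1) & F=0 \text{ in }\mathbb P^3 & \text{cubic threefold} & 3 & 5 & 1\\
(2) & F=0 \text{ in }\mathbb P^4 & \text{cubic fourfold} & 3 & 11 & 3^{10}\\
(3) & F=0 \text{ in }\mathbb P^2 & \text{K3 surface} & 4 & 7 & 2^{6}\\
(4) & Q=F=0 \text{ in }\mathbb P^3 & \text{K3 surface} & 3 & 10 & 3^{8}
\end{array}
\]
As in \cite{KR}, we start from a family $p:V\to\CC$ of these covers, defined over $k$ (cf.\ Remark \ref{family}). Let $g$ be a generator of $\mu_d(k)$, let $\Phi_d$ be the cyclotomic polynomial, and put
\[
L=\ker\big(\Phi_d(g)\mid H^m(V,\Z)\big).
\]
This is a local system of $\OK$-modules on $\CC_\C$, with $\zeta_d$ acting as $g$. We identify $W=L\otimes_{\OK}\C$ with the $\zeta_d$-eigenspace of $g$ in $H^m(V,\C)$. The definition of $\varphi$ rests on the following computation of Hodge numbers and discriminants, from \cite{ACT1,ACT2,LS,K1,K2}. The normalizations are those of \cite[\S\S5--8]{KR}.

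{\bf Fact:} {\it For a suitable choice of $g$, the space $W$ has dimension $n$, and the normalized cup product gives it a hermitian form $h$ of signature $(n-1,1)$. Its Hodge decomposition is $W=\ell\oplus\ell^\perp$, where $\ell$ is a negative line and a step of the Hodge filtration. The orthogonal complement of $L$ in $H^m(V,\C)$ is zero in case $(1)$, and of type $(m/2,m/2)$ otherwise. Let $L^\vee$ be the dual lattice for $h$. Put $\Lambda=L^\vee=L$ in case $(1)$, and $\Lambda=\varpi L^\vee$ otherwise. Then $\Lambda\subset\Lambda^\vee\subset\varpi^{-1}\Lambda$ and $[\Lambda^\vee:\Lambda]=\delta$.}

The Hodge filtration varies holomorphically, so $(\Lambda,h,\ell)$ defines a holomorphic map $\varphi:\CC_\C\to\M_\C$. This is the occult period map. By Borel \cite[Thm.~3.10]{Bo}, a holomorphic map from a smooth variety to the quotient of a ball by a torsion-free arithmetic group is algebraic. Applied to $\M'_\C$, this shows that $\varphi$ is a morphism of algebraic stacks.

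\begin{prop}\label{check}
{\rm (i)} The differential of $\varphi$ is bijective at every point.

{\rm (ii)} The sheaf $\Lambda\otimes\Zh$ is the pullback of a lisse sheaf of $\OKh$-modules on $\CC$.
\end{prop}

\begin{proof}
(i) Source and target have dimension $n-1$, so we need only injectivity. The Hodge filtration of $H^m(V,\C)$ is given by $\ell$ on $W$, by the annihilator of $\ell$ on the dual eigenspace $\overline W$, and is trivial on the rest. Hence it is stationary to first order along any tangent vector $\theta$ killed by $d\varphi$. Now the map
\[
H^1(V,\Theta_V)\longrightarrow\textstyle\bigoplus_{a+b=m}\Hom(H^{a,b},H^{a-1,b+1})
\]
is injective. This is the infinitesimal Torelli theorem, due to Griffiths \cite{Gr1} for the cubics, and immediate from $\Theta_V\simeq\Omega_V^1$ for K3 surfaces. So the first order deformation of $V$ along $\theta$ is trivial. As $H^0(V,\Theta_V)=0$, the action of $\mu_d$ on it is the constant one. Therefore the deformation of the fixed locus $Y$ is trivial, and $\theta=0$.

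(ii) By smooth and proper base change and the comparison theorem, $R^mp_*\Zh$ is a lisse sheaf on $\CC$ which pulls back to $H^m(V,\Z)\otimes\Zh$. Since $g$ is defined over $k$, the kernel of $\Phi_d(g)$ on this sheaf is a model of $L\otimes\Zh$. Now $\Lambda\simeq L^\vee$, and $h$ identifies $L^\vee$ with the local system of conjugate-linear maps $L\to\OK$. So the conjugate-linear dual of that model is a model of $\Lambda\otimes\Zh$.
\end{proof}

\begin{rem}\label{family}
Any family $p$ over $k$ will do. Since $Y$ does not determine $F$, let us exhibit one. Let $D$ be the discriminant of the equations of $Y$, and use the equation $y^d=DF$ in cases (1)--(3), resp.\ $y^3=D^{-1}F$ in case (4). The degree of $D$ in $F$ is $32,80,27,34$ respectively, and its degree in $Q$ is $33$, cf.\ \cite[Prop.~1.1]{CJL} for case (4). So a linear substitution multiplies $D$ by the determinant raised to the power $24,48,36,42$. Thus changes of coordinates and of equations multiply the right-hand side by the $d$-th power of a character, which we absorb in $y$. The group $\mathbb G_m$ of scalar substitutions, compensated by rescaling the equations, then acts on $V$ through $\mu_d$, hence trivially. So the family passes from the space of equations to $\CC$.
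\end{rem}

\section{Descent}\label{descent}

By Proposition \ref{check}, Theorem \ref{main} is a special case of the following criterion.

\begin{theo}\label{criterion}
Let $\cS$ be a smooth, geometrically connected Deligne--Mumford stack of finite type over $k$. Let $\varphi:\cS_\C\to\M_\C$ be a morphism, with corresponding family $A$. Assume that

{\rm (a)} the differential of $\varphi$ is surjective at some point;

{\rm (b)} $\Lh_A\simeq T_\C$ for a lisse sheaf $T$ of $\OKh$-modules on $\cS$.

Then $\varphi$ is defined over $k$.
\end{theo}

In the next two lemmas $A$ satisfies (a), and $B$ is an arbitrary object of $\M(\cS_\C)$.

\begin{lem}\label{iso}
Let $\alpha:\Lh_A\to\Lh_B$ be an $\OKh$-linear isomorphism. Then there is an $\OK$-linear isometry of local systems $\beta:\Lambda_A\overset\sim\to\Lambda_B$ with $\beta(\ell_A)=\ell_B$ and $\beta\equiv\alpha \bmod\nu$.
\end{lem}

We deduce this from a statement in which lattices play no role.

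\begin{lem}\label{lines}
Every flat $\C$-linear map $\beta:W_A\to W_B$ sends $\ell_A$ into $\ell_B$.
\end{lem}

\begin{proof}
The points where $d\varphi\neq0$ are dense. Through each of them there passes, in an \'etale chart, a smooth connected affine curve $Z$ on which $\ell_A$ is not locally constant. By continuity it suffices to prove the assertion on $Z$. For $s\in Z$, let $e$ span $\ell_{A,s}$, let $v$ be the orthogonal projection of $\beta(e)$ to $\ell_{B,s}^\perp$, and put
\[
f(s)=h_B(v,v)/|h_A(e,e)| .
\]
Then $f$ is a continuous non-negative function on $Z$, and we must show that $f=0$.

Choose frames, so that $\beta$ is a constant matrix, $\ell_A=\C\cdot(z,1)$ and $\ell_B=\C\cdot(w,1)$. Write $\beta(z,1)=(x,0)+b\cdot(w,1)$. The functions $b$ and $x$ are holomorphic, and they are bounded because $|z|,|w|<1$. We have $h_B(v,v)=|x|^2+|\langle x,w\rangle|^2/(1-|w|^2)$, whence
\begin{equation}\label{bounds}
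\frac{|x|^2}{1-|z|^2}\ \le\ f\ \le\ \frac{|x|^2}{(1-|z|^2)(1-|w|^2)} .
\end{equation}
We draw two consequences.

{\it $(*)$ If $u$ is holomorphic near $s$, then $|u|^2f$ does not have a positive local maximum at $s$.} Suppose it does, and take frames with $z(s)=w(s)=0$. Then $f(s)=|x(s)|^2$, and near $s$
\[
|ux|^2\le\frac{|ux|^2}{1-|z|^2}\le|u|^2f\le|u(s)x(s)|^2 .
\]
By the maximum principle, $|ux|^2$ is equal to the positive constant on the right. This forces $z=0$ near $s$, contrary to the choice of $Z$.

{\it $(**)$ If $t$ is a local coordinate at a puncture of $Z$, then $f=O(\log^2|t|)$ as $t\to 0$.} We may assume that $t$ ranges over $0<|t|<1$. Pull back to the half-plane $\operatorname{Re}\xi>0$ by $t=e^{-\xi}$. There we have global frames, which we choose with $z(1)=w(1)=0$. The Schwarz lemma gives $|z|,|w|\le|\xi-1|/|\xi+1|$, so that $1-|z|^2$ and $1-|w|^2$ are at least $4\operatorname{Re}\xi/|\xi+1|^2$. Since we may take $|\operatorname{Im}\xi|\le\pi$, the claim follows from \eqref{bounds}.

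Now let $\epsilon>0$. By $(**)$, the function $|t|^{2\epsilon}f$ tends to $0$ at the puncture. By $(*)$, applied to local branches of $t^\epsilon$, its supremum over $0<|t|\le\frac12$ is attained on the circle $|t|=\frac12$. Letting $\epsilon\to0$, we see that the same holds for $f$. As this is true at every puncture, $f$ attains a maximum on $Z$. By $(*)$ with $u=1$, this maximum is $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{iso}]
First, {\it every flat endomorphism of $W_A$ is a scalar.} Indeed, in a frame it is a constant matrix, and by Lemma \ref{lines} all the lines $\ell_{A,s}$ are eigenlines. By (a), these fill a non-empty open subset of $\mathbb P^{n-1}(\C)$. In particular $\End_{\OK}(\Lambda_A)=\OK$.

A homomorphism of local systems is a matrix which intertwines the monodromy. This is a system of linear conditions over $\Z$, of which finitely many suffice, and $\Zh$ is flat over $\Z$. So $\Hom$ commutes with $\otimes\,\Zh$, and
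\[
\Hom_{\OK}(\Lambda_A,\Lambda_B)\otimes\Zh=\Hom_{\OKh}(\Lh_A,\Lh_B)=\alpha\circ\End_{\OKh}(\Lh_A)=\OKh\cdot\alpha .
\]
Hence the free $\OK$-module $\Hom_{\OK}(\Lambda_A,\Lambda_B)$ has rank one, and a generator is of the form $\beta=c\,\alpha$ with $c\in\OKh^\times$. Thus $\beta$ is bijective, since it is so after completion. By \eqref{units}, we can choose the generator with $c\equiv1\bmod\nu$. By Lemma \ref{lines}, $\beta(\ell_A)=\ell_B$.

Finally, $\beta^*h_B$ and $h_A$ differ by a flat endomorphism of $W_A$, so $\beta^*h_B=r\,h_A$ for a scalar $r$. Both forms are negative on $\ell_A$, so $r>0$. Both Riemann forms have determinant $\delta$, so $r^{2n}=1$. Hence $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\cS'\to\cS$ be the $G$-torsor of bases of $T/\nu T$. By (b), its tautological basis gives a basis $\eta$ of $\Lh_A/\nu\Lh_A$ over $\cS'_\C$. The pair $(A,\eta)$ defines a $G$-equivariant lift of $\varphi$,
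\[
\varphi':\cS'_\C\longrightarrow\M'_\C .
\]
Let $\tau\in\Aut(\C/k)$. The conjugate morphism $\varphi'^{\,\tau}$ classifies the pullback $(A^\tau,\eta^\tau)$ of $(A,\eta)$ under $\mathrm{id}\times\Spec\tau$, and $A^\tau$ is again an object of $\M(\cS_\C)$. Since $T$ and the tautological basis are defined over $k$, we have an isomorphism
\[
\alpha:\Lh_A\simeq T_\C=(T_\C)^\tau\simeq\Lh_{A^\tau}
\]
on $\cS_\C$ which carries $\eta$ to $\eta^\tau$. The isometry $\beta$ of Lemma \ref{iso} therefore induces an isomorphism $(A,\eta)_s\simeq(A^\tau,\eta^\tau)_s$ at every complex point $s$ of $\cS'_\C$. As $\cS'_\C$ is reduced and $\M'_\C$ is a separated scheme, it follows that $\varphi'^{\,\tau}=\varphi'$.

A morphism between the complexifications of two $k$-varieties which is fixed by $\Aut(\C/k)$ comes from a unique $k$-morphism \cite[Prop.~13.1]{Mi}. Applying this on \'etale charts, we see that $\varphi'$ comes from a $k$-morphism $\cS'\to\M'$, which is $G$-equivariant by uniqueness. The torsor $\cS'$ and this equivariant map constitute a morphism $\cS\to[G\backslash\M']=\M$, whose base change is $\varphi$.
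\end{proof}

\section{Curves of genus four on a cone}\label{cone}

In case (4), $\CC$ is a dense open substack of the stack $\N$ of all non-hyperelliptic curves of genus four. The complement is the divisor where $Q=0$ is a cone. Descent extends across this divisor wherever the period map does.

\begin{cor}\label{cones}
{\rm (i)} Kondo's morphism of coarse moduli spaces $|\N_\C|\to|\M_\C|$, which extends $|\varphi|$, is defined over $k$.

{\rm (ii)} Let $\cS$ be as in Theorem \ref{criterion}, let $\cS\to\N$ be a dominant $k$-morphism, and let $\cU\subset\cS$ be the inverse image of $\CC$. Then every morphism $\cS_\C\to\M_\C$ which is given by $\varphi$ on $\cU_\C$ is defined over $k$.
\end{cor}

\begin{proof}
(i) The morphism agrees with its conjugates on a dense open subset, hence everywhere.

(ii) Condition (a) holds by generic smoothness, and there is a sheaf $T$ as in (b) over $\cU$. For each $N$, the normalization of $\cS$ in the finite \'etale cover $T/NT$ of $\cU$ becomes $A[N]$ after base change to $\C$, so it is \'etale over $\cS$. Hence $T$ extends to a lisse sheaf on $\cS$ satisfying (b), and Theorem \ref{criterion} applies.
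\end{proof}

\begin{rem}
In \cite[\S8]{KR} the source of $\varphi$ is written as $\N_\C$. This is the case $\cS=\N$ of (ii), but the existence of the map over $\C$ calls for some care. When the quadric becomes a cone, $V$ acquires three nodes, permuted by $\mu_3$. The local monodromy changes the sign of the difference of two vanishing cycles, which is a non-zero element of $L$. So to extend $\varphi$ one has to pass either to coarse spaces or to a ramified cover of $\N$, such as the double cover given by the rulings of the quadric. The corollary covers both.
\end{rem}

\section{Concluding remarks}\label{remarks}

\begin{rem}
Lemma \ref{lines} also follows from the theorem of the fixed part \cite[4.1.2]{De2}. By that theorem the Hodge component $\ell_A\to\ell_B^\perp$ of $\beta$ is flat; if it were non-zero, its kernel $\ell_A^\perp$ would be flat. The proof given above is the method of Griffiths \cite{Gr2} and Schmid \cite{Sch}, which combines curvature with growth estimates. For the ball, both reduce to \eqref{bounds}. Uniqueness theorems for holomorphic maps in this spirit go back to Borel and Narasimhan \cite{BN}.
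\end{rem}

\begin{rem}
The normalization $c\equiv1\bmod\nu$ is the classical choice of a \emph{primary} generator, familiar from cubic and biquadratic reciprocity. Rigidifying a descent problem by a level structure is likewise standard, comp.\ \cite{Ya}. Together they give descent for the morphism of stacks with no cocycle condition to check. One cannot ask for $\beta=\alpha$ in Lemma \ref{iso}, even if $\alpha$ preserves the Riemann forms, since $\alpha$ may be multiplied by any element of $\OKh$ of norm one. The corresponding statement \cite[Lemma 9.1]{KR} should be read up to such scalars.
\end{rem}

\begin{rem}
The theorems of \cite{ACT1,ACT2,LS,K1,K2} that $|\varphi|$ is an open embedding, and the description of its image, have been neither used nor reproved. Nor do we address the conjecture of \cite{KR} that $\varphi$ extends over $\OK[\Delta^{-1}]$, for which see \cite{Ach1,Ach2}.
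\end{rem}

\begin{thebibliography}{99}

\bibitem{Ach1} J.~Achter, \emph{Arithmetic Torelli maps for cubic surfaces and threefolds}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5749--5769.

\bibitem{Ach2} J.~Achter, \emph{Arithmetic occult period maps}, Algebr. Geom. \textbf{7} (2020); arXiv:1904.04288.

\bibitem{ACT1} D.~Allcock, J.~Carlson, D.~Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. \textbf{11} (2002), 659--724.

\bibitem{ACT2} D.~Allcock, J.~Carlson, D.~Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~985.

\bibitem{Bo} A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem{BN} A.~Borel, R.~Narasimhan, \emph{Uniqueness conditions for certain holomorphic mappings}, Invent. Math. \textbf{2} (1967), 247--255.

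\bibitem{CJL} S.~Casalaina-Martin, D.~Jensen, R.~Laza, \emph{The geometry of the ball quotient model of the moduli space of genus four curves}, Contemp. Math. \textbf{564} (2012); arXiv:1109.5669.

\bibitem{De1} P.~Deligne, \emph{Les intersections compl\`etes de niveau de Hodge un}, Invent. Math. \textbf{15} (1972), 237--250.

\bibitem{De2} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Gr1} P.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem{Gr2} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem{K1} S.~Kondo, \emph{A complex hyperbolic structure for the moduli space of curves of genus three}, J. reine angew. Math. \textbf{525} (2000), 219--232.

\bibitem{K2} S.~Kondo, \emph{The moduli space of curves of genus $4$ and Deligne--Mostow's complex reflection groups}, Adv. Stud. Pure Math. \textbf{36} (2002), 383--400.

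\bibitem{KR} S.~Kudla, M.~Rapoport, \emph{On occult period maps}, Pacific J. Math. \textbf{260} (2012), 565--582; arXiv:1203.1272.

\bibitem{LS} E.~Looijenga, R.~Swierstra, \emph{The period map for cubic threefolds}, Compos. Math. \textbf{143} (2007), 1037--1049.

\bibitem{Mi} J.~S.~Milne, \emph{Introduction to Shimura varieties}, Clay Math. Proc. \textbf{4} (2005), 265--378.

\bibitem{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Ya} Z.~Yang, \emph{A note on systems of realizations on Shimura varieties}, arXiv:2304.10751.

\end{thebibliography}

\end{document}
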